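# Determining the Spatial Dependence of Shadowing from Transverse Energy and Hard Probes in Ultrarelativistic Heavy Ion Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transverse energy distributions accompanying two different electroweak probes determine the spatial dependence of nuclear shadowing. Neither a parameterization of this dependence nor a model of soft production is needed. We derive an exact expression for the error due to the unobserved impact parameter. The resolution term is quadratic in the centrality resolution, and its bound is optimal. Local density and thickness dependent shadowing, which were thought to be indistinguishable in these collisions, increase the mean square parton radius of lead by amounts that differ by 44%. The same radius gives a sharp lower bound on the initial minijet energy density. Numerical estimates are given for Pb+Pb collisions at the LHC.

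## I. Introduction

Partons with small momentum fraction $x$ are less abundant, per nucleon, in a nucleus than in a free nucleon, and modifications of both signs occur at larger $x$ [1]. As in Ref. [2], we call all these effects shadowing, and call shadowing inhomogeneous if it depends on position. ATLAS has now observed inhomogeneity at $6.0\sigma$ by comparing photonuclear jet production with and without neutron emission [3]. That measurement does not give the form of the spatial dependence.

Emel'yanov, Khodinov, Klein and Vogt [2] calculated the effect of inhomogeneous shadowing on minijets, on the transverse energy $E_T$ and on hard probes. They compared shadowing proportional to the local density with shadowing proportional to the nuclear thickness. The yields agreed to a few percent, and they concluded that heavy ion collisions could reveal inhomogeneity but not its form.

Later determinations need further assumptions. The EPS09s distributions take shadowing to be a quartic polynomial in the thickness with coefficients common to all nuclei [4]. Double parton scattering constrains a few integrals of an assumed function of the thickness [5]. Shadowing is predicted to increase the transverse parton radius [6], which can be seen for gluons in coherent $J/\psi$ photoproduction [7], given a model of the exclusive amplitude.

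In hadronic collisions the obstacle is that the impact parameter $b$ is not observed. Centrality percentiles approximate $\pi b^2/\sigma_{\rm inel}$ [8], but the minimum bias $E_T$ distribution fixes the fluctuations about this relation only near $b=0$ [9]. Yields normalized with the Glauber model are also biased by the event selection [10]. An error of 2–4% in the centrality scale changes them by about 10% in the 50–60% class, even without shadowing [11]. Such biases largely cancel in ratios to photon or $Z$ yields [12,13], and ratios of weak boson yields have been proposed as probes of nuclear density profiles [14,15]. To our knowledge, these ratios have been converted to spatial information only through a model of the centrality classes, with no bound on the resulting error.

This paper gives a conversion that needs no such model and derives its error exactly. We assign $b$ to an event from the rank of its $E_T$ among events containing a reference probe. The mean $b^2$ of a second probe then measures the change in the parton radii. The main results are Eqs. (18)–(20) and (24). Together with Eq. (11), they show how the spatial forms of Ref. [2] can be told apart.

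Section II relates the $b$ distribution of a hard probe to the parton profiles and evaluates the radii. Section III turns to the initial conditions. Section IV derives the conversion from $E_T$ to $b$ and its error. Section V applies it to Drell-Yan and $Z$ production, and Sec. VI contains our conclusions.

## II. Nuclear Parton Distributions and Their Radii

Let $F_i^A(x,Q^2,\vec r)$ be the density of parton $i$ at transverse position $\vec r$ in nucleus $A$, averaged over nuclear configurations. It is azimuthally symmetric, and we take it to fall at least exponentially with $r$. As in Refs. [2,4], we assume factorization at fixed impact parameter,

$$
\frac{d\sigma}{d^2b}=\sum_{ij}\int dx_1dx_2\,\hat\sigma_{ij}\int d^2r\,F_i^A(x_1,Q^2,\vec r)\,F_j^B(x_2,Q^2,\vec b-\vec r), \tag{1}
$$

where $\hat\sigma_{ij}$ includes the kinematic cuts. This describes the observed yield only for probes without final-state interactions.

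We denote averages over the produced probes by $\langle\cdots\rangle$. The Fourier transform of Eq. (1) is

$$
\sigma\,\langle J_0(kb)\rangle=\sum_{ij}\int dx_1dx_2\,\hat\sigma_{ij}\,\widetilde F_i^A(x_1,Q^2,k)\,\widetilde F_j^B(x_2,Q^2,k), \tag{2}
$$

where $\widetilde F$ is the generalized parton distribution at zero skewness [16]. With $f_i=\int d^2r\,F_i$ and $M_i=\int d^2r\,r^2F_i$, the term of order $k^2$ is

$$
\sigma\,\langle b^2\rangle=\sum_{ij}\int dx_1dx_2\,\hat\sigma_{ij}\left(M_i^Af_j^B+f_i^AM_j^B\right). \tag{3}
$$

This is linear in $M_i$ and holds at any order in $\alpha_s$ at which Eq. (1) does. For a single channel it reads $\langle b^2\rangle=\langle r^2\rangle_1+\langle r^2\rangle_2$. In $pp$ collisions the same convolution has been used to predict the $b$ distribution from known profiles [17]. We use it in the opposite direction.

For a single channel, the $b$ distribution determines the normalized profile $\phi=F/f$. The transforms are analytic for real $k$ and equal unity at $k=0$, so their zeros are isolated. If one profile is known, the other follows by division and continuity. If the two are equal, the positive square root gives $\widetilde\phi$ near $k=0$, and analyticity gives it everywhere. With several channels, flavors must be separated as in any parton analysis.

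We now evaluate the radii for the two principal forms of Ref. [2]. The free nucleon distribution is multiplied by the nuclear density $\rho_A$ and by one of

$$
S_{\rm WS}=1+(S-1)\frac{\rho_A(\vec r,z)}{\langle\rho_A\rangle_A},\qquad
S_\rho=1+(S-1)\frac{T_A(r)}{\langle T_A\rangle_A}. \tag{4}
$$

Here $T_A=\int dz\,\rho_A$, $\langle\cdots\rangle_A$ is the average over nucleons, and $S(x,Q^2)$ is the spatially averaged shadowing. In both cases

$$
\langle r^2\rangle=\langle r^2\rangle_A+\gamma D,\qquad \gamma=\frac{1-S}{S}, \tag{5}
$$

with $D_{\rm WS}=\langle r^2\rangle_A-\langle r^2\rangle_{\rho^2}$ and $D_\rho=\langle r^2\rangle_A-\langle r^2\rangle_{T^2}$. The last subscripts denote averages with weights $\rho_A^2\,d^2r\,dz$ and $T_A^2\,d^2r$.

A Woods-Saxon density with radius $R$ and skin thickness $d$ is an average over uniform spheres of density $\rho_0$ and radius $a=R+d\xi$, where $\xi$ has distribution $1/[4\cosh^2(\xi/2)]$. We neglect terms of order $e^{-R/d}$. The second, fourth and sixth moments of $\xi$ are $\pi^2/3$, $7\pi^4/15$ and $31\pi^6/21$, and they fix the averages $a_n=\overline{a^n}$. For lead, with $R=6.62$ fm and $d=0.546$ fm,

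$$
\langle r^2\rangle_A=\frac{2a_5}{5a_3}=20.28\ {\rm fm}^2,\qquad
\langle r^4\rangle_A=\frac{8a_7}{35a_3}=636\ {\rm fm}^4. \tag{6}
$$

Since $\rho_A^2=\rho_0(1-d\,\partial_R)\rho_A$ at fixed $\rho_0$,

$$
\langle r^2\rangle_{\rho^2}=\frac25\,\frac{a_5-5d\,a_4}{a_3-3d\,a_2}=16.49\ {\rm fm}^2. \tag{7}
$$

The weight $T_A^2$ involves two independent radii $a$ and $a'$. Let $c=(a+a')/2$ and $h=|a-a'|/2$. The integrals $I_n=\int dq\,q^n\sqrt{(a^2-q)(a'^2-q)}$, with $q=r^2$ running over the smaller disk, are

$$
I_0=\frac{c^4-h^4}{2}-2c^2h^2\ln\frac ch,\qquad
I_1=(c^2+h^2)I_0-\frac{(c^2-h^2)^3}{3}, \tag{8}
$$

and $\langle r^2\rangle_{T^2}=\overline{I_1}/\overline{I_0}$. The variables $Y=(c-R)/d$ and $Z=(a-a')/2d$ have distribution $1/[2(\cosh Y+\cosh Z)^2]$. We apply $-(1/\sinh Z)\partial_Z$ to

$$
\int dY\,\frac{e^{ikY}}{\cosh Y+\cosh Z}=\frac{2\pi\sin kZ}{\sinh\pi k\,\sinh Z},
$$

expand in $k$, and integrate over $Z$ by parts. For $p>1$ this gives

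$$
\overline{|Z|^p}\equiv\mu(p)=(p-1)2^{1-p}\Gamma(p+1)\zeta(p),\qquad
\overline{Y^2|Z|^p}=\frac{\pi^2}{3}\mu(p)+\frac{p-3}{3(p+1)}\mu(p+2). \tag{9}
$$

Logarithmic derivatives in $p$ give the mean of $\ln(R/h)$ with weights $Z^2$, $Y^2Z^2$ and $Z^4$. For lead these are $\Lambda_1=1.836$, $\Lambda_2=1.608$ and $\Lambda_3=1.413$. Expanding Eq. (8) in $\eta=\pi^2d^2/6R^2=0.01119$ and dropping terms of order $\eta^3\ln\eta$, we find

$$
\langle r^2\rangle_{T^2}=\frac{R^2}{3}\,
\frac{1+(24-12\Lambda_1)\eta+(40.8-115.2\Lambda_2-43.2\Lambda_3)\eta^2}
{1+(6-4\Lambda_1)\eta-(9.6+6.4\Lambda_2)\eta^2}=14.8\ {\rm fm}^2. \tag{10}
$$

As a check, the denominator multiplied by $2\pi\rho_0^2R^4$ is the nuclear overlap $T_{AA}(0)=30.5$/mb, compared with 30.4/mb in Ref. [2]. Thus

$$
D_{\rm WS}=3.8\ {\rm fm}^2,\qquad D_\rho=5.5\ {\rm fm}^2. \tag{11}
$$

At the same average shadowing, the two increases in $\langle r^2\rangle$ are in the ratio 1.44 for every $x$ and $Q^2$.

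## III. Initial Conditions in Central $A+A$ Collisions

The radius also constrains the initial energy density without a choice of profile. At leading order, the mean minijet transverse energy $\overline E_T(b)$ has the form of Eq. (1) with positive weights [2]. Normalized to unit integral over $\vec b$, it is a mixture $p(b)=\sum_n\lambda_n\,\phi_{1n}*\phi_{2n}$. Here $n$ stands for $i,j,x_1,x_2$, the weights $\lambda_n$ are nonnegative, and $\sum_n\lambda_n=1$.

We use an inequality known from statistics [18]. For any normalized $\phi\geq0$, set $r_*^2=3\langle r^2\rangle$ and $\phi_*=(2/\pi r_*^2)\max(0,1-r^2/r_*^2)$. Then

$$
\int d^2r\,\phi\phi_*\geq\frac{2}{\pi r_*^2}\left(1-\frac{\langle r^2\rangle}{r_*^2}\right)=\frac{4}{3\pi r_*^2}=\int d^2r\,\phi_*^2 .
$$

Since $\phi^2\geq2\phi\phi_*-\phi_*^2$,

$$
\int d^2r\,\phi^2\geq\frac{4}{9\pi\langle r^2\rangle}. \tag{12}
$$

We apply this to $(\phi_{1n}+\phi_{2n})/2$, whose mean square radius is half the $\langle b^2\rangle$ of channel $n$. Summing over channels and using the convexity of $1/\langle b^2\rangle$ gives

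$$
p(0)\geq\frac{8}{9\pi\langle b^2\rangle}-\frac14\sum_n\lambda_n\int d^2r\,(\phi_{1n}-\phi_{2n})^2. \tag{13}
$$

Equality holds when all the profiles equal the same parabola $\phi_*$. The last term is of second order in the difference between the profiles of the two colliding partons.

Homogeneous shadowing with the same average gives the same $b$-integrated yield, with $p(0)=T_{AA}(0)/A^2$. When the two profiles are equal, the central Pb+Pb energy densities, computed in a fixed volume as in Ref. [2], therefore satisfy

$$
\frac{\epsilon^{\rm inhom}}{\epsilon^{\rm hom}}\geq
\frac{4A^2}{9\pi T_{AA}(0)\langle r^2\rangle}=0.990\,\frac{\langle r^2\rangle_A}{\langle r^2\rangle}. \tag{14}
$$

The coefficient is close to unity because the thickness function of lead is nearly parabolic. If shadowing increases $\langle r^2\rangle$ by 10%, no choice of profile can lower the central energy density by more than about 10% from its homogeneous value.

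Table I compares Eq. (14) with the numerical results of Ref. [2]. For this comparison we approximate the shadowing in both nuclei by one effective $S$. The bound lies within 1% of the full calculation in all three cases.

## IV. From $E_T$ to Impact Parameter

We consider two probes. One is a reference whose distribution in $\tau\equiv b^2$ is known, and its averages are written $\langle\cdots\rangle_0$. For a homogeneously shadowed reference this distribution is proportional to the overlap function $T_{AB}(b)$.

Let $G_0(\tau)$ be the fraction of reference probes with $b^2<\tau$, the hard cross section fraction of Ref. [19]. Let $C_0(E_T)$ be the measured fraction of them found in events with transverse energy above $E_T$. To every event containing either probe we assign

$$
\hat\tau=G_0^{-1}\big(C_0(E_T)\big). \tag{15}
$$

Any other centrality variable can replace $E_T$, with ties broken at random if it is discrete. In the reference sample $C_0$ is uniformly distributed. Hence *$\hat\tau$ and $\tau$ have the same distribution in the reference sample, however $E_T$ is produced or detected.*

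For a function $g(\tau)$, the desired quantity and its measured counterpart are

$$
\Delta_g=\langle g(\tau)\rangle-\langle g(\tau)\rangle_0,\qquad
\hat\Delta_g=\langle g(\hat\tau)\rangle-\langle g(\hat\tau)\rangle_0. \tag{16}
$$

We omit the subscript for $g=\tau$. By Eq. (3), $\Delta$ is the difference between the summed mean square parton radii of the two probes. The choice $g=J_0(k\sqrt\tau)$, for which $|g'|\leq k^2/4$, gives Eq. (2).

Let $W(\tau,E_T)$ be the ratio of the normalized joint distributions of the probe and the reference, so that $\langle X\rangle=\langle WX\rangle_0$. Its reference average at fixed $\tau$, denoted $w(\tau)$, is the ratio of the two $b$ distributions. For a homogeneous reference, $w$ is the nuclear modification factor at impact parameter $b$ divided by its minimum bias value. We define three quantities, assumed finite,

$$
\delta^2=\langle(\hat\tau-\tau)^2\rangle_0,\qquad
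L=\sup|w'(\tau)|,\qquad
\sigma_W^2=\langle(W-w)^2\rangle_0. \tag{17}
$$

The first is the centrality resolution, and the second measures the inhomogeneity. The third vanishes if the two probes have the same $E_T$ distribution at fixed $b$. That distribution may differ arbitrarily from the minimum bias one.

The reference terms in Eq. (16) are equal, so

$$
\hat\Delta_g-\Delta_g=\langle W\,[g(\hat\tau)-g(\tau)]\rangle_0 .
$$

Now let $\Psi(\tau)=\int_0^\tau ds\,w(s)g'(s)$. For bounded $g'$, it grows at most quadratically and so has a finite mean. Since $\hat\tau$ and $\tau$ are equally distributed, $\langle\Psi(\hat\tau)-\Psi(\tau)\rangle_0=0$. We subtract this vanishing term and write $W=w+(W-w)$ to obtain the exact relation

$$
\hat\Delta_g-\Delta_g=
\left\langle\int_\tau^{\hat\tau}ds\,[w(\tau)-w(s)]\,g'(s)\right\rangle_0
+\big\langle(W-w)[g(\hat\tau)-g(\tau)]\big\rangle_0 . \tag{18}
$$

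Röllin used the same antiderivative device in Stein's method [20]. A known marginal distribution has also been used in econometrics to correct measurement errors in a small-error expansion [21].

In the first term of Eq. (18), $|w(\tau)-w(s)|\leq L|\tau-s|$. The second is bounded by the Cauchy-Schwarz inequality. Therefore

$$
|\hat\Delta_g-\Delta_g|\leq\left(\tfrac12L\delta^2+\sigma_W\delta\right)\sup|g'|. \tag{19}
$$

No expansion in $\delta$ and no Gaussian approximation has been made. The inelastic cross sections, the number of binary collisions and the minimum bias trigger efficiency do not appear. If the probes have the same profiles and the same selection bias, then $W=1$ and $\hat\Delta_g=0$ at any resolution.

The function $w$ itself is also recovered. The measured ratio $\hat w(\hat\tau)$ of the two $\hat\tau$ distributions is the reference average of $W$ at fixed $\hat\tau$. Averaging cannot increase an rms norm $\|\cdot\|$, so

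$$
\|\hat w-w\|\leq\|W-w(\hat\tau)\|\leq\sigma_W+L\delta .
$$

If $w$ and $g$ are nondecreasing, the integral in Eq. (18) is nonpositive for either sign of $\hat\tau-\tau$. Thus, when $\sigma_W=0$ and the suppression weakens monotonically with $b$,

$$
\hat\Delta\leq\Delta\leq\hat\Delta+\tfrac12L\delta^2. \tag{20}
$$

The lower bound requires no knowledge of the resolution.

No analysis of the two $E_T$ distributions can guarantee a shorter interval from upper limits on $L$ and $\delta$. To see this, take two equal Gaussian nuclei and an unshadowed reference. For the probe, multiply one profile by $1+4L(r^2-\langle r^2\rangle_A)$, which is nonnegative if $4L\langle r^2\rangle_A\leq1$. In the reference sample the mean of $r^2$ at fixed $b$ is $\tau/4+\langle r^2\rangle_A/2$, so $w=1+L(\tau-\langle\tau\rangle_0)$. Hence $\Delta=L\sigma_\tau^2$, where $\sigma_\tau^2$ is the reference variance of $\tau$.

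Let $E_T$ be a fixed decreasing function, evaluated at $\tau$ with probability $\beta$ and otherwise at an independent value drawn from the reference distribution. Then $\sigma_W=0$, $\delta^2=2(1-\beta)\sigma_\tau^2$, and $\hat w=1+\beta L(\hat\tau-\langle\tau\rangle_0)$. Perfect resolution with slope $\beta L$ in place of $L$ gives identical $E_T$ distributions for both probes. The values of $\Delta$ in these two indistinguishable situations differ by $(1-\beta)L\sigma_\tau^2=L\delta^2/2$, the full width of Eq. (20).

An upper limit on $\delta$ can be taken from any existing centrality determination. Suppose a nonincreasing function $\psi(E_T)$ estimates $\tau$ with rms error $\delta_*$ in the reference sample. The pairs $(\hat\tau,\psi)$ and $(\tau,\psi)$ have the same marginal distributions, and the members of the first pair increase together. By the rearrangement inequality, $\|\hat\tau-\psi\|\leq\|\tau-\psi\|$. The triangle inequality then gives $\delta\leq2\delta_*$.

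The reference geometry need not be known exactly either. Using an incorrect $G_*$ in Eq. (15) replaces $\hat\tau$ by $H(\hat\tau)$, with $H=G_*^{-1}\circ G_0$, so that $\hat\Delta_H$ is measured. Equation (19) applies with $g=H$. For two independent reference values $\tau$ and $\tau'$,

$$
\Delta_g=\tfrac12\langle[w(\tau)-w(\tau')][g(\tau)-g(\tau')]\rangle_0 .
$$

If $|H'-1|\leq\varepsilon$, it follows that

$$
|\Delta_H-\Delta|\leq\tfrac{\varepsilon}{2}\big\langle|w(\tau)-w(\tau')|\,|\tau-\tau'|\big\rangle_0\leq\varepsilon L\sigma_\tau^2. \tag{21}
$$

For monotonic $w$ the middle expression is $\varepsilon|\Delta|$. A 1% error in the overall nuclear size thus changes the result by 2% of the signal, rather than by 2% of $\langle b^2\rangle$.

We now turn to the second term of Eq. (18). At fixed $b$, fluctuations of the nucleon positions change both $E_T$ and the mean shadowing of the colliding nucleons. We bound this correlation under three assumptions. The nucleon positions are independent. Shadowing depends on the positions of the two struck nucleons, as in Eq. (4). Finally, the $E_T$ distribution for a given configuration, otherwise arbitrary, is the same for both probes.

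Let $t_{mn}=t(\vec r_m-\vec r\,'_n-\vec b)\geq0$ be the overlap of nucleon $m$ of $A$ with nucleon $n$ of $B$. The function $t$ has finite range and unit integral. Let $u_{mn}$ be the shadowing factor of the pair, normalized to unit mean over all hard collisions. Up to constants, the yields of a homogeneous reference and of the probe are $\sum t_{mn}$ and $\sum t_{mn}u_{mn}$. Their averages over configurations at fixed $b$, denoted ${\rm E}$, are $T_{AB}$ and $wT_{AB}$. The second term of Eq. (18), for $g=\tau$, becomes

$$
{\cal B}=\frac1{AB}\int d^2b\ {\rm E}\,[U(\hat\tau-\tau)],\qquad
U=\sum_{mn}v_{mn},\qquad v_{mn}=t_{mn}(u_{mn}-w). \tag{22}
$$

Each $v_{mn}$ has zero mean, and terms with no nucleon in common are independent. As for any $U$-statistic [22],

$$
{\rm E}\,U^2=AB\left[{\rm E}\,v_{11}^2+(B-1)\,{\rm E}\,v_{11}v_{12}+(A-1)\,{\rm E}\,v_{11}v_{21}\right].
$$

Write $AB\,{\rm E}[t_{11}(u_{11}-w)^2]=T_{AB}\,\sigma_u^2(b)$, so that $\sigma_u^2(b)$ is the variance of $u$ among hard collisions at fixed $b$. The first contribution is at most $t^{\max}T_{AB}\sigma_u^2$.

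For the second, ${\rm E}\,v_{11}v_{12}={\rm E}\,({\rm E}'v_{11})^2$, where ${\rm E}'$ averages over the nucleon of $B$. By the Cauchy-Schwarz inequality, $({\rm E}'v_{11})^2\leq{\rm E}'[t_{11}]\;{\rm E}'[t_{11}(u_{11}-w)^2]$. Moreover, ${\rm E}'[t_{11}]\leq T_B^{\max}/B$. Treating the third contribution in the same way gives

$$
{\rm E}\,U^2\leq\nu\,T_{AB}(b)\,\sigma_u^2(b),\qquad \nu=T_A^{\max}+T_B^{\max}+t^{\max}. \tag{23}
$$

Let $P(b)$ be the probability that at least one pair overlaps, so that $\int d^2b\,P\leq\sigma_{\rm inel}$. Let $s^2(b)$ be the variance of $\hat\tau$ among these configurations. Because $U$ has zero mean and vanishes when no pair overlaps, $\tau$ in Eq. (22) can be replaced by the mean of $\hat\tau$ over the overlapping configurations. Applying the Cauchy-Schwarz inequality first at fixed $b$ and then to the $b$ integral, we obtain

$$
|{\cal B}|\leq\frac{1}{AB}\int d^2b\,\sqrt{\nu\,T_{AB}P}\;\sigma_u\,s
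\leq\sqrt{\frac{\nu\,\sigma_{\rm inel}}{AB}}\;\bar\sigma_u\,\bar s. \tag{24}
$$

Here $\bar\sigma_u$ and $\bar s$ are rms averages over $\vec b$ with weights $P$ and $T_{AB}$ respectively. Unlike Eq. (19), this bound needs no estimate of $\sigma_W$.

For $A=B$, the prefactor in Eq. (24) scales as $A^{-1/2}$. For Pb+Pb collisions, $T_A^{\max}=2.12$ fm$^{-2}$ and $\sigma_{\rm inel}\approx770$ fm$^2$. With $t$ uniform over 70 mb, the prefactor is 0.28.

Both $\bar\sigma_u$ and $LR^2$ are of order $1-S$. If $\delta$ and $\bar s$ are of order $R^2A^{-1/2}$, as expected when $E_T$ comes from of order $A$ independent sources, both errors are of order $(1-S)R^2/A$. This is a factor $1/A$ below the signal from thickness dependent shadowing.

The third assumption fails if the hard collision itself deposits a probe-dependent energy in the calorimeter. When that deposit is additive, independent of the configuration, and distributed as in $pp$ collisions, it can be removed exactly. One adds to each probe event a deposit drawn from $pp$ reference events, and to each reference event a deposit drawn from $pp$ probe events. Both samples then contain one deposit of each kind. A nonadditive remainder, such as may arise at large $x$, is covered by Eq. (19) but not by Eq. (24). The same is true of shadowing that depends on the instantaneous positions of neighboring nucleons.

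## V. Drell-Yan and $Z$ Production

As an example, we take low mass Drell-Yan pairs as the probe and midrapidity $Z$ bosons as the reference in Pb+Pb collisions at the LHC. At leading order, a pair of mass $m$ and rapidity $y$ has $x_{1,2}=me^{\pm y}/\sqrt{s_{NN}}$. For flavor-independent shadowing of the form (4), Eqs. (3) and (5) give

$$
\Delta(m,y)=\left[\gamma(x_1,m^2)+\gamma(x_2,m^2)-2\gamma_Z\right]D. \tag{25}
$$

The values of $\gamma$ follow from minimum bias cross sections, so a measurement of $\Delta$ determines $D$. A variation of the extracted $D$ with $m$ or $y$ would show that no single spatial form applies at all $x$ and $Q^2$. This is expected if a short coherence length gives density dependence and a long one gives thickness dependence [2].

The calculated modification of the $Z$ yield is 0.93–0.96 [11], so $\gamma_Z\approx0.02$–$0.04$. The reference $\langle b^2\rangle$ is then within about 1% of its unshadowed value, 40.6 fm$^2$. For the Drell-Yan pairs we take $S=0.7$, typical of the results for $4<m<9$ GeV in Ref. [2]. Neglecting $\gamma_Z$, which does not affect their ratio, the two predictions are

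$$
\Delta_{\rm WS}=3.25\ {\rm fm}^2,\qquad\Delta_\rho=4.7\ {\rm fm}^2. \tag{26}
$$

The numbers in the rest of this section are estimates, obtained by inserting representative inputs into the bounds.

One percent in centrality corresponds to 2.45 fm$^2$ in $\tau$. The resolution obtained with $E_T$ is about 0.85% in central collisions [23] and a few percent in peripheral ones [24]. Since hard probes favor central collisions, we take $\delta=\bar s=5$ fm$^2$. The mean slope of $w$ is $\Delta/\sigma_\tau^2$, where $\sigma_\tau^2=2\langle r^4\rangle_A=(36\ {\rm fm}^2)^2$. It is 0.003–0.004 fm$^{-2}$, and we allow $L=0.01$ fm$^{-2}$. The resolution term is then 0.13 fm$^2$.

We estimate $\bar\sigma_u$ by the total spread of $u$. The identity $\rho_A^3=\rho_0(1-\tfrac12d\,\partial_R)\rho_A^2$ gives 0.14 for the relative variance of $\rho_A$ among nucleons. The relative variance of $T_A$ is similar, being $1/8$ for a parabolic profile. Thus

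$$
\bar\sigma_u^2\approx(1+0.14\gamma^2)^2-1\approx(0.23)^2,
$$

and Eq. (24) gives 0.32 fm$^2$.

The two terms sum to 0.45 fm$^2$, less than a third of the difference between the predictions in Eq. (26). The predictions stay separated even if both bounds are saturated in the unfavorable directions. Since the bounds scale with $\gamma$, this remains true for weaker shadowing. By contrast, setting $b^2$ equal to $\sigma_{\rm inel}/\pi$ times the centrality for a single probe, with a 3% scale error [11], produces a false signal of 1.2 fm$^2$ whether or not there is shadowing.

The quantity $\hat\Delta$ is a two-sample rank statistic [25]. To lowest order in the shadowing, its statistical error with $N$ probes and $N_0$ reference probes is $\sigma_\tau\sqrt{1/N+1/N_0}$. This is 0.16 fm$^2$ for $10^5$ events of each kind. Heavy flavor decays and thermal dileptons must be subtracted as functions of $E_T$, which will increase the error.

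Isolated prompt photons give the corresponding information on gluons. Quarkonia and jets cannot be used in this way because their final-state suppression also depends on $b$.

## VI. Discussion and Conclusions

We have shown that heavy ion collisions can measure the form of inhomogeneous shadowing as well as its presence. Ranking events by $E_T$ against a reference probe recovers the moments of the impact parameter distribution of a second probe, with the error given exactly by Eq. (18). Biases common to the two probes cancel. The resolution term is at most $L\delta^2/2$, which is optimal, and the effect of independent nucleon fluctuations is bounded by Eq. (24).

The most accessible quantity is the mean square parton radius. It enters Eq. (3) linearly and could be included in a global analysis with no assumption relating different nuclei. It separates local density from thickness dependence and, through Eq. (13), bounds the initial minijet energy density. It also contains the neutron skin and the $x$ dependence of the nucleon size, which must be allowed for when it is interpreted in terms of shadowing. Finer structure is determined in principle, but the bound on the error in Eq. (2) grows as $k^2$ while the signal falls. Only the lowest moments are likely to be measurable.

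Our results rest on factorization at fixed impact parameter. We have not analyzed data or simulated a detector. The error estimates in Sec. V assume values of the resolution, $L$ and $\bar\sigma_u$, and an experiment would also have to limit any nonadditive energy deposit by the hard process. Comparing the results obtained with calorimeters at different rapidities would test for such a deposit.

## Tables

| Shadowing | $\epsilon^{\rm hom}$ (GeV/fm$^3$) | $\epsilon^{\rm inhom}$ (GeV/fm$^3$) | Effective $S$ | $\epsilon^{\rm inhom}/\epsilon^{\rm hom}$ | Bound, Eq. (14) |
|---|---|---|---|---|---|
| $S_1$ | 443 | 413 | 0.728 | 0.932 | 0.925 |
| $S_2$ | 486 | 457 | 0.763 | 0.940 | 0.935 |
| $S_3$ | 566 | 543 | 0.823 | 0.959 | 0.952 |

**Table I.** Gluon minijet energy densities at $b=0$ in Pb+Pb collisions at $\sqrt{s_{NN}}=5.5$ TeV, compared with Eq. (14). The densities are taken from Table V of Ref. [2] (GRV 94 LO, $|y|\leq2.4$), where the unshadowed value is $\epsilon_0=835$ GeV/fm$^3$. The effective shadowing is $S=(\epsilon^{\rm hom}/\epsilon_0)^{1/2}$, and the radius is obtained from Eq. (5) with $D_{\rm WS}$.
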